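# A short proof of row log-concavity for the higher-order Stirling triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Wang proved that the rows of the Stirling cycle and subset triangles of orders 3, 4 and 5 are log-concave, as conjectured by Deb and Sokal. They proved the same for the rows $n\ge23$ of the sixth-order subset triangle. Their two hardest cases depend on large computer-algebra certificates. We give a self-contained proof of the whole theorem without such certificates. The cycle case follows from a $2\times2$ Cauchy–Binet identity, and the subset case from an induction based on the AM–GM inequality.

## 1. Introduction

Throughout, put
$$s=r-1,\qquad q=n-k,\qquad N=n+sk .$$
Let $C^{(r)}_{n,k}$ count the permutations of $\{1,\dots,N\}$ with $k$ cycles, all of length at least $r$. Let $S^{(r)}_{n,k}$ count the partitions of this set into $k$ blocks, all of size at least $r$. Row $n$ of a triangle $T$ is *log-concave* if $T_{n,k}^2\ge T_{n,k-1}T_{n,k+1}$ for all $k\ge1$.

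**Theorem** (Chen and Wang [1, Theorem 3.1]).

(a) *For $3\le r\le5$, every row of $C^{(r)}$ and of $S^{(r)}$ is log-concave.*

(b) *Every row $n\ge23$ of $S^{(6)}$ is log-concave.*

**Previous work.** Part (a) was conjectured by Deb and Sokal [2, Conjectures 1.3(c) and 1.4(c)]. To our knowledge, [1] contains the only earlier proof. It treats five of the seven triangles by the criteria of Sagan [6] and Dey [3]. For each of the other two, it runs an induction on a stronger inequality found with machine assistance.

- For $C^{(5)}$ it needs an auxiliary ratio estimate, separate boundary cases, and positivity certificates for four polynomials in two variables. Three of these polynomials are not printed.
- For $S^{(6)}$ it needs two more certificates that are not written out, one containing terms of degree 15. It also checks the 57 rows $23\le n\le79$ numerically.

**What is new.**

- For cycles, we reduce the problem to the monotonicity of one explicit sequence. For $r=5$, that monotonicity is the positivity of a cubic in one variable. The resulting inequality is stronger than the one in [1].
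- One short lemma handles all the subset triangles. For $r\le5$ its hypothesis is trivial.
- Part (b) still consists of an induction and a finite check. The induction now needs only elementary estimates, and the passage to log-concavity is one displayed identity. The finite check involves the 14 rows $23\le n\le36$.

**Ideas used from elsewhere.** Identity (7) is a form of the merge–split identity of [1, §3.2], where it is used to bound a single ratio. Our use of Cauchy–Binet is the classical monotone likelihood ratio argument [4]. Corollary 5 is essentially the simplest case of Liggett's theorem [5]. Inducting on a strengthened inequality is a standard strategy [1, 7]. No result of these papers is assumed below.

## 2. Reduction to powers of a series

Put $f_m=1/(m+s)$ for cycles and $f_m=s!/(m+s)!$ for subsets. Let
$$F(z)=\sum_{m\ge1}f_mz^m,\qquad A_{n,k}=[z^n]F(z)^k=\sum_{m_1+\dots+m_k=n}f_{m_1}\cdots f_{m_k}.$$
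Ordering the cycles or blocks and writing their sizes as $m_i+s$ gives
$$C^{(r)}_{n,k}=\frac{N!}{k!}A_{n,k},\qquad S^{(r)}_{n,k}=\frac{N!}{k!\,(s!)^k}A_{n,k}.$$
The series $zF'+sF$ equals $z/(1-z)$ for cycles and $z(1+F)$ for subsets. Multiplying by $kF^{k-1}$ and comparing coefficients yields
$$NA_{n,k}=(N-1)A_{n-1,k}+kA_{n-1,k-1}\qquad\text{(cycles)},\tag{1}$$
$$NA_{n,k}=k\,(A_{n-1,k}+A_{n-1,k-1})\qquad\text{(subsets)}.\tag{2}$$

For $n\ge1$, the entry $A_{n,k}$ is positive exactly when $1\le k\le n$. So log-concavity need only be proved for $2\le k\le n-1$. For $1\le k\le n$ define
$$u_{n,k}=\frac{A_{n,k-1}}{A_{n,k}},\qquad \theta_{n,k}=\frac{A_{n,k-1}A_{n,k+1}}{A_{n,k}^2}.$$
Then $\theta_{n,1}=\theta_{n,n}=0$, and $u_{n,k}=\theta_{n,k}u_{n,k+1}$ for $k<n$. For both families, log-concavity at $(n,k)$ is equivalent to
$$\frac{k+1}{k\,\theta_{n,k}}\ \ge\ R:=\frac{(N+s)!\,(N-s)!}{(N!)^2}.\tag{3}$$

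We estimate both sides of (3) using
$$\ell(x)=\log\frac{x+1/2}{x-1/2}=\frac1x+\frac1{12x^3}+\frac1{80x^5}+\cdots\qquad(x>1/2).$$
For $x\ge1$, comparison with a geometric series gives $\ell(x)\le 1/x+1/(9x^3)$. With $M=N+\frac12$, it follows that
$$\log R=\sum_{i=1}^s\ell\Big(\frac{M}{2i-1}\Big)\le\frac{s^2}{M}+\frac{s^2(2s^2-1)}{9M^3}.\tag{4}$$

For part (a), fix
$$c=s\ \text{ if } s\in\{2,3\},\qquad c=12\ \text{ if } s=4 .$$

**Lemma 1.** *Let $2\le s\le4$ and $2\le k\le n-1$. Then (3) holds whenever*
$$\theta_{n,k}\le\frac{q}{q+1}\cdot\frac{k^2-1}{k^2}\cdot\frac{n+ck}{n+ck+c}.\tag{5}$$

*Proof.* Since $M>7$, we have $\frac1N-\frac1M>\frac1{2M^2}>\frac{31}{9M^3}$. So (4) gives $\log R\le s^2/N$.

Put $(x_1,x_2,x_3)=(k-\frac12,\ q+\frac12,\ k+\frac nc+\frac12)$. By (5) and Cauchy–Schwarz,
$$\log\frac{k+1}{k\,\theta_{n,k}}\ge\sum_i\ell(x_i)\ge\sum_i\frac1{x_i}\ge\frac{s^2}{\sum_i w_i^2x_i}$$
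for any weights with $w_1+w_2+w_3=s$. It remains to choose them so that $\sum w_i^2x_i\le N=(s+1)k+q$. For $s=2,3$, take $w=(s-1,1,0)$. For $s=4$, take $w=(1.71,\,0.91,\,1.38)$, which gives $4.9872k+0.9868q-0.0958<N$. ∎

## 3. The cycle triangles

Here $f_m=1/(m+s)$ and $2\le s\le4$. For $m\ge2$ put
$$\alpha_m=(m-1)f_m,\qquad \beta_m=(m+2c)A_{m,2}.$$

**Lemma 2.** *The ratio $\alpha_m/\beta_m$ is decreasing in $m$.*

*Proof.* Partial fractions give $A_{m,2}=2(f_1+\dots+f_{m-1})/(m+2s)$. Hence
$$\frac{2\alpha_m}{\beta_m}=\frac{g_m}{f_1+\dots+f_{m-1}},\qquad g_m=\frac{(m-1)(m+2s)}{(m+s)(m+2c)}.$$
Since $g_1=0$, this ratio is the mean of the numbers $d_i=(g_{i+1}-g_i)/f_i$, $1\le i<m$, with weights $f_i$. So it suffices to show that $d_i$ decreases.

If $c=s$, then $d_i=(s+1)/(i+s+1)$, which decreases. If $(s,c)=(4,12)$, then $g_m=1-\frac1{m+4}-\frac{20}{m+24}$, and
$$d_i-d_{i+1}=\frac1{(i+5)(i+6)}-\frac{20(16-i)}{(i+24)(i+25)(i+26)}.$$
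Over the common denominator, the numerator is $(i-4)(i-5)(21i+164)+10i+2720$. This is positive for every integer $i\ge1$. ∎

**Proposition 3.** *For cycles, (5) holds for all $2\le k\le n-1$.*

*Proof.* We use induction on $n$, assuming (5) in all earlier rows. We first show that
$$A_{a,l}A_{b,l+1}\ge A_{b,l}A_{a,l+1}\qquad(0\le a<b\le n,\ l\ge0).\tag{6}$$
The right side vanishes unless $1\le l<a$. So it suffices to show, for each $m<n$, that $A_{m+1,l}/A_{m,l}$ is nondecreasing in $l\in\{1,\dots,m\}$. By (1),
$$\frac{A_{m+1,l}}{A_{m,l}}=1-\frac1{N_l}+\frac{l\,u_{m,l}}{N_l},\qquad N_l=m+1+sl .$$
The term $-1/N_l$ increases with $l$. The last term is nondecreasing, because $\theta_{m,l}\le(l^2-1)/l^2$ gives
$$\frac{l\,u_{m,l}}{(l+1)\,u_{m,l+1}}\le\frac{l-1}{l}\le\frac{N_l}{N_{l+1}}.$$
This proves (6).

By symmetry, each part of a composition counted by $A_{n,k}$ has weighted mean $n/k$. Apply this to the first part of a composition into $k-1$ parts, and to the sum of the first two parts of a composition into $k$ parts. For $k\ge2$ we get
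$$X_k:=\sum_{m=2}^n\alpha_mA_{n-m,k-2}=\Big(\frac n{k-1}-1\Big)A_{n,k-1},\tag{7}$$
$$Y_k:=\sum_{m=2}^n\beta_mA_{n-m,k-2}=\Big(\frac{2n}k+2c\Big)A_{n,k}.\tag{8}$$
By the Cauchy–Binet formula,
$$X_{k+1}Y_k-X_kY_{k+1}=\sum_{m<m'}(\alpha_m\beta_{m'}-\alpha_{m'}\beta_m)\,\big(A_{n-m',k-2}A_{n-m,k-1}-A_{n-m,k-2}A_{n-m',k-1}\big).$$
In each term, the first factor is nonnegative by Lemma 2 and the second by (6). Thus $X_kY_{k+1}\le X_{k+1}Y_k$. By (7) and (8), this is exactly (5). ∎

With Lemma 1, this proves part (a) for cycles.

*Remark.* The stronger inequality proved for $C^{(5)}$ in [1, §3.2] is (5) with $c$ replaced by $23/2-13/k$. The right side of (5) decreases in $c$, so Proposition 3 improves it.

## 4. The subset triangles

From now on, $A$ is the subset array. Call a number $j\ge0$ a *bound at* $(n,k)$ if
$$\theta_{n,k}\le\frac q{q+1}\cdot\frac j{j+1}.$$
Any number larger than a bound is again a bound. At $k=1$ and at $k=n$, every $j\ge0$ is a bound.

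**Lemma 4.** *Let $2\le k\le n-1$, and put*
$$p=\frac{A_{n-1,k-1}}{A_{n-1,k-1}+A_{n-1,k}},\qquad V=\frac1{k^2}-\frac{s^2}{N^2}>0 .$$
*Let $a\ge b\ge j>0$, where $a-1$ is a bound at $(n-1,k-1)$ and $b$ is a bound at $(n-1,k)$. Put*
$$\delta=\frac{b-j}{b(j+1)},\qquad \varepsilon=\frac{p(a-b)}{ab}.$$
*If $\delta+\varepsilon\le V$, then $j$ is a bound at $(n,k)$.*

*Proof.* By (2),
$$\theta_{n,k}=\frac{1-1/k^2}{1-s^2/N^2}\,\big(1-p+p\,\theta_{n-1,k-1}\big)\big(p+(1-p)\,\theta_{n-1,k}\big).$$
The first factor is at most $1-V\le(1-\delta)(1-\varepsilon)$. The other two are at most
$$\frac q{q+1}\Big(1+\frac{1-p}q-\frac pa\Big)\qquad\text{and}\qquad\frac b{b+1}\Big(1-\frac{1-p}q+\frac pb\Big).$$
The two brackets sum to $2+\varepsilon$, so their product is at most $(1+\varepsilon/2)^2$. Since $(1-\varepsilon)(1+\varepsilon/2)^2\le1$, we obtain
$$\theta_{n,k}\le\frac q{q+1}\cdot\frac b{b+1}\,(1-\delta)=\frac q{q+1}\cdot\frac j{j+1}.\qquad∎$$

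**Corollary 5.** *The number $k-1$ is a bound at every $(n,k)$.*

*Proof.* Induct on $n$ using Lemma 4 with $a=b=j=k-1$, so that $\delta=\varepsilon=0$. ∎

Since $\frac{n+ck}{n+ck+c}\ge\frac k{k+1}$, Corollary 5 implies (5). With Lemma 1, this completes the proof of part (a).

## 5. The sixth-order subset triangle

Now $s=5$, and we need a smaller bound than $k-1$. Define
$$h_n(k)=(k-1)\Big(\frac13+\frac{3k}{5(n+1)}\Big)=k-\gamma_n+\frac{3(k-k_n)^2}{5(n+1)},$$
where completing the square gives
$$k_n=\frac{5(n+1)}9+\frac12,\qquad \gamma_n=\frac{5(n+1)}{27}+\frac23+\frac3{20(n+1)}.$$
We follow this parabola until its slope reaches 1, and then continue along its tangent:
$$j_n(k)=\begin{cases}h_n(k),&k\le k_n,\\ k-\gamma_n,&k>k_n.\end{cases}$$
Thus
$$k-\gamma_n\le j_n(k)\le h_n(k),\qquad j_n(k+1)\le j_n(k)+1.\tag{9}$$

### 5.1. The finite check

Running recurrence (2) up to row 36 gives the following two facts.

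**(F1)** *Rows $23\le n\le35$ are log-concave.* In each of these rows, the ratio $(S^{(6)}_{n,k})^2/(S^{(6)}_{n,k-1}S^{(6)}_{n,k+1})$ is smallest at $k=\lfloor n/2\rfloor$. Write this minimum as $1+10^{-4}e_n$.

| $n$ | 23 | 24 | 25 | 26 | 27 | 28 | 29 | 30 | 31 | 32 | 33 | 34 | 35 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $e_n$ | 3.3 | 2.9 | 5.8 | 5.6 | 7.6 | 7.6 | 8.9 | 9.1 | 9.9 | 10.2 | 10.7 | 10.9 | 11.2 |

**(F2)** *The number $j_{36}(k)$ is a bound at $(36,k)$ for every $k$.* For $k=2,3,\dots,35$, it exceeds the least bound at $(36,k)$ by the following amounts, in hundredths:

> 37, 71, 91, 98, 98, 93, 86, 76, 66, 56, 46, 37, 28, 21, 16, 12, 10,
> 9, 11, 16, 21, 25, 28, 31, 33, 35, 36, 37, 37, 36, 36, 35, 33, 32.

All entries are given to within one unit in the last place. Each inequality in (F1) and (F2), read as an inequality for $\theta_{n,k}$, has relative margin above $2\cdot10^{-4}$. Since (2) involves no subtraction, eight-digit arithmetic suffices to confirm them.

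At $(n,k)=(22,11)$ the ratio in (F1) is $0.9999\ldots<1$, so the threshold 23 is sharp.

### 5.2. The induction

**Proposition 6.** *For $n\ge36$ and $1\le k\le n$, the number $j_n(k)$ is a bound at $(n,k)$.*

*Proof.* The case $n=36$ is (F2). Let $n\ge37$ and $2\le k\le n-1$, and assume the claim for row $n-1$. Put $j=j_n(k)$ and $y=k/n$. We apply Lemma 4, in which now
$$k^2V=\frac{1+10y}{(1+5y)^2}.$$

**Case 1: $k>k_n$.** Since $k$ is an integer, $9k\ge5n+10$. Hence $y>5/9$ and $k_{n-1}-(k-1)\le7/18$. Using (9) and $\gamma_n-\gamma_{n-1}\le5/27$, we get
$$j_{n-1}(k)\le j_{n-1}(k-1)+1\le j+\frac5{27}+\frac3{5n}\Big(\frac7{18}\Big)^2<j+0.19 .$$
So we may take $a=b=j+0.19$, and then $\varepsilon=0$.

For $n\ge37$ we have $\gamma_n-\frac12\le0.195n$. In particular $j>1$, and
$$b(j+1)\ge(j+\tfrac12)^2\ge(k-0.195n)^2 .$$
Therefore $\delta\le V$ follows from
$$\Big(1-\frac{0.195}y\Big)^2\ \ge\ 0.19\,\frac{(1+5y)^2}{1+10y}=0.19\Big(\frac34+\frac{5y}2+\frac1{4(1+10y)}\Big).$$
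On $[5/9,1]$ the left side is concave and the right side is convex, so it suffices to check the endpoints. These give $0.421\ldots>0.413\ldots$ and $0.648\ldots>0.621\ldots$.

**Case 2: $k\le k_n$.** Now $9(k-1)\le5n$, so $y<3/5$. Put $H=\frac13+\frac35y$, and take
$$b=h_{n-1}(k)=(k-1)H,\qquad a=1+h_{n-1}(k-1).$$
By (9), $a-1$ and $b$ are bounds as required. Moreover,
$$a-b=\frac23-\frac{6(k-1)}{5n}\ge0,\qquad 0\le b-j=\frac{3k(k-1)}{5n(n+1)}\le\frac35y^2\cdot\frac{k-1}k .$$

We first estimate $p$. By (9), $b+i$ is a bound at $(n-1,k+i)$ for $0\le i<q$. Also $u_{n-1,n-1}=(n-2)f_2/f_1^2=\frac67(n-2)$. Telescoping gives
$$\frac p{1-p}=u_{n-1,k}=\frac67(n-2)\prod_{l=k}^{n-2}\theta_{n-1,l}\le\frac{6(n-2)}{7(b+q-1)}\cdot\frac bq .$$
From $b+q\ge n-\gamma_{n-1}$ and $n\ge37$, we get $b+q-1\ge0.81(n-2)$ and $b+q\ge0.795n$. Hence $p/(1-p)\le1.06\,b/q$, and
$$p\le\frac{1.06\,b}{q+b}\le\frac{4b}{3n}.$$

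Next, $j+1\ge kH+(1-H-\frac35y^2)\ge kH$. Together with $a\ge b$ and the AM–GM inequality $(5+9y)^2\ge180y$, these estimates give
$$\begin{aligned}
k^2H\delta&\le\frac{9y^2}{5+9y}\le\frac{y(5+9y)}{20},\\
k^2H\varepsilon&\le\frac{4y}3\cdot\frac{k(a-b)}{k-1}=\frac{8y}9-\frac{8y^2}5+\frac{8k}{9n(k-1)},\\
k^2HV&=\frac13-\frac y{20}+\frac{y(3-5y)(13-15y)}{60(1+5y)^2}\ge\frac13-\frac y{20}.
\end{aligned}$$
So $\delta+\varepsilon\le V$ follows from
$$\frac{23}{20}y^2-\frac{107}{90}y+\frac13\ \ge\ \frac{8k}{9n(k-1)}.$$

- If $k\le12$, then $y<1/3$. The left side exceeds $7/108$, and the right side is at most $16/333<7/108$.
- If $k\ge13$, the right side is at most $26/999=0.02602\ldots$. The minimum of the left side over all real $y$ is $971/37260=0.02606\ldots$. ∎

### 5.3. Proof of part (b)

By (F1) we may assume $n\ge36$. Let $2\le k\le n-1$, and put
$$J=h_n(k)+\tfrac12,\qquad K=k+\tfrac12,\qquad Q=q+\tfrac12,\qquad \sigma=\frac1J+\frac1K+\frac1Q .$$
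By Proposition 6 and (9), $h_n(k)$ is a bound at $(n,k)$. The series for $\ell$ and the power mean inequality then give
$$\log\frac{k+1}{k\,\theta_{n,k}}\ge\ell(J)+\ell(K)+\ell(Q)\ge\sigma+\frac{\sigma^3}{108}.$$
By (4), $\log R\le 25/M+1225/(9M^3)$. Since $25^3/108>1225/9$, inequality (3) follows once we show $\sigma\ge25/M$.

Put $\nu=n+1$ and $t=k-q$. Then
$$2K=\nu+t,\quad 2Q=\nu-t,\quad 2M=7\nu+5t-6,\quad 60\nu J=(\nu+t)(19\nu+9t-36)+27 .$$
Clearing denominators,
$$\begin{aligned}
240\,\nu JKQM\Big(\sigma-\frac{25}M\Big)
&=30\nu(7\nu+5t-6)(\nu^2-t^2)-60\nu J\,(11\nu^2+12\nu-10\nu t-25t^2)\\
&=(\nu+t)^2(\nu+15t-9)^2+108\nu(\nu-3)\\
&\qquad+(\nu+t)\big[(160\nu-630)t^2+594t+6\nu(\nu-9)\big].
\end{aligned}$$
Here $\nu\ge37$ and $\nu+t>0$. Since $t$ is an integer, $(160\nu-630)t^2+594t\ge594(t^2+t)\ge0$. So the right side is positive, and the Theorem is proved. ∎
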